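\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\seq}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Av}{Av}

\title[Generic compact domination in pseudofinite groups]{A short proof of generic compact domination in pseudofinite groups}
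\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C45, 03C20}
\keywords{pseudofinite groups, VC-dimension, generic compact domination}

\begin{document}

\begin{abstract}
Conant and Pillay proved that an invariant NIP formula in a saturated pseudofinite group gives rise to generic types, local connected components, generic compact domination, and a unique invariant measure. We give a short proof of their whole theorem from the basic VC-theory of finite set systems. Generic compact domination is obtained by counting: if the exceptional cosets for a set $A$ have Haar measure $\epsilon$, then some $n$ translates of $A$ cut the group into at least $(1+\epsilon)^n$ cells.
\end{abstract}

\maketitle

\section{Introduction}

A stable group has generic types, a connected component, and a unique invariant measure. Moreover, each of its definable subsets agrees, up to measure zero, with a union of cosets of a definable finite-index subgroup. Much of this persists for groups with finitely satisfiable generics (\emph{fsg}) in NIP theories, once the connected component is taken to be $G^{00}$ (see \cite{HPP}, \cite{HP}, \cite{HPS}). The description of definable sets is then replaced by \emph{generic compact domination}, which was conjectured in \cite{HP} and proved by Simon \cite{SimGCD}.

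In applications to finite groups, one usually knows only that a single formula is NIP. Conant and Pillay \cite{CP} recovered the theory under this weaker assumption for pseudofinite groups and, with Terry, deduced an arithmetic regularity lemma for sets of bounded VC-dimension \cite{CPT}. Their proof of generic compact domination rests on substantial outside results, and Conant and Terry \cite{CT} have since found a route to the regularity lemma that bypasses it. The purpose of this paper is to give an elementary proof of the theorem of Conant and Pillay itself.

Throughout, $G$ is a sufficiently saturated elementary extension of an ultraproduct of finite groups, possibly with extra structure, and $\mu$ is its pseudofinite counting measure. We fix a formula $\delta(x;\ybar)$, with parameters allowed, and set
\[
\cD=\{\delta(G;\bbar):\bbar\in G^{\ybar}\}.
\]
We assume that $\delta$ is \emph{invariant} and \emph{NIP}, meaning that $\cD$ is closed under left translation and has finite VC-dimension. Write $\delta^r(x;\ybar,u)$ for $\delta(x\cdot u;\ybar)$; this formula need not be NIP. The Boolean algebra $\cB$ of \emph{$\delta^r$-definable} sets is generated by the right translates of members of $\cD$, and is closed under translation on both sides. An intersection of boundedly many members of $\cB$ is \emph{$\delta^r$-type-definable}. A set is \emph{left (right) generic} if finitely many of its left (right) translates cover $G$.

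\begin{theorem}[Conant and Pillay {\cite[Theorem 1.1]{CP}}]\label{thm:main}
With these assumptions, the following hold.
\begin{enumerate}[$(a)$]
\item \textnormal{(Generic types)} For $A\in\cB$, left genericity, right genericity, and the condition $\mu(A)>0$ are equivalent. There are global generic $\delta$-types and $\delta^r$-types.
\item \textnormal{(Local $G^{00}$)} The intersection $G^{00}_{\delta^r}$ of the $\delta^r$-type-definable subgroups of bounded index in $G$ has the following properties.
\begin{enumerate}[$(i)$]
\item It is a normal, $\delta^r$-type-definable subgroup of bounded index.
\item It equals $\bigcap_{A\in\cB}\Stab_\mu(A)$, where $\Stab_\mu(A)=\{g:\mu(gA\smd A)=0\}$.
\item It equals $\bigcap_p\Stab(p)$, where $p$ ranges over the global generic $\delta$-types and $\Stab(p)=\{g:gp=p\}$.
\item It equals $\Stab(p)$ for each global generic $\delta^r$-type $p$.
\end{enumerate}
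\item \textnormal{(Local $G^0$)} The intersection $G^0_{\delta^r}$ of the $\delta^r$-definable subgroups of finite index in $G$ is a normal, $\delta^r$-type-definable subgroup of bounded index, and $G^0_{\delta^r}/G^{00}_{\delta^r}$ is the identity component of the compact group $G/G^{00}_{\delta^r}$.
\item \textnormal{(Generic compact domination)} For $A\in\cB$, let $E_A$ consist of the cosets $C\in G/G^{00}_{\delta^r}$ such that some global generic $\delta^r$-type concentrates on $C\cap A$ and another on $C\setminus A$. Then $E_A$ is closed and Haar null.
\item \textnormal{(Uniqueness of measure)} Among finitely additive probability measures on $\cB$, $\mu$ is the only one that is left invariant. It is also the only one that is left $G^{00}_{\delta^r}$-invariant and lifts the Haar measure of $G/G^{00}_{\delta^r}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main difficulty is part $(d)$. The proof in \cite{CP} fixes a generic type $p$ and studies the set $\{gG^{00}_{\delta^r}:A\in gp\}$. Simon's work on Rosenthal compacta \cite{SimRC} shows that this set and its complement are $F_\sigma$. Its boundary is then shown to be null by the main theorem of \cite{SimGCD}, whose proof uses the measurability of analytic sets, Baire category, and a double induction based on Steinhaus's theorem.

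None of these steps is needed here. Let $\epsilon$ be the Haar measure of $E_A$. We show that, given finitely many generic sets, a single translate of $A$ splits at least an $\epsilon$-fraction of them into two generic pieces. Repeating this produces $n$ translates of $A$ with at least $(1+\epsilon)^n$ cells, and the Sauer--Shelah Lemma forces $\epsilon=0$.
\end{remark}

\begin{remark}
The idea of splitting a fixed fraction of the cells at each step comes from topological dynamics. Garc\'ia-Ramos \cite[Section 4.3]{GR} used it to produce positive sequence entropy. Together with the almost automorphy of minimal null systems \cite{HLSY}, this gave him an analogue of $(d)$ for minimal null subshifts. The analogue for tame systems is due to Fuhrmann, Glasner, J\"ager, and Oertel \cite{FGJO}, building on \cite{Gl}. Like Simon's proof, these arguments need a separate topological step, which amounts to showing that the exceptional set is meager, before its measure can be estimated. Our main observation is that Lemma \ref{lem:return} makes that step unnecessary, by allowing the splitting to be carried out directly on generic sets. The device of slightly perturbing a translation to meet finitely many open conditions also occurs in \cite{SimGCD}.
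\end{remark}

The paper is arranged as follows. Section \ref{sec:pre} recalls the VC-theory we need and proves $(a)$. Sections \ref{sec:G00} and \ref{sec:G0} prove $(b)$ and $(c)$. For these three parts we follow the strategy of \cite{CP}, which goes back to \cite{HPP}: approximate $\mu$ by finite averages, and build $G^{00}_{\delta^r}$ from stabilizers. There are two shortcuts. Separability of $\cD$ replaces the use of Erd\H{o}s--Rado and indiscernibles, and no local version of the logic topology has to be developed.

Section \ref{sec:GCD} proves $(d)$ and $(e)$. The passage from domination to uniqueness is the usual one from \cite{HPS} and \cite{SimGCD}. It requires that $G^{00}_{\delta^r}$-invariant measures vanish on non-generic sets. In \cite{CP} this is derived from results of Chernikov and Simon \cite{ChSi} on dividing and weak genericity, whereas we obtain it from one more application of the VC-Theorem (compare \cite{HPSnote} for \emph{fsg} groups).

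No result of \cite{CP} is assumed. Besides textbook material on ultraproducts, Stone spaces, and regular measures, we use only Facts \ref{fact:SS}, \ref{fact:VC}, and \ref{fact:top}.

\section{Preliminaries}\label{sec:pre}

\subsection{Set systems}

Let $\cS$ be a family of subsets of a set $X$. Its \emph{traces} on $P\seq X$ are the sets $Y\cap P$ with $Y\in\cS$. Its \emph{VC-dimension} is the supremum of the sizes of finite sets $P$ all of whose subsets are traces. For $\abar\in X^N$ and $Y\seq X$, put $\Av(\abar;Y)=\frac{1}{N}|\{i:a_i\in Y\}|$. The next two facts are in \cite[Chapter 6]{Sibook}.

\begin{fact}\label{fact:SS}
Suppose $\cS$ has VC-dimension at most $d$.
\begin{enumerate}[$(a)$]
\item \textnormal{(Sauer--Shelah)} $\cS$ has at most $(n+1)^d$ traces on any set of at most $n$ points.
\item \textnormal{(Duality)} The sets $\{Y\in\cS:x\in Y\}$, for $x\in X$, form a family of VC-dimension less than $2^{d+1}$.
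\end{enumerate}
\end{fact}

If $\cS$ and $\cT$ have finite VC-dimension, then so does the family obtained by applying a fixed Boolean operation to all pairs in $\cS\times\cT$, since by $(a)$ it has polynomially many traces.

\begin{fact}[VC-Theorem]\label{fact:VC}
Given $d$ and $\epsilon>0$, there is $N=N(d,\epsilon)$ with the following property. If $X$ is finite and nonempty, and $\cS$ has VC-dimension at most $d$, then some $\abar\in X^N$ satisfies $\bigl||Y|/|X|-\Av(\abar;Y)\bigr|\leq\epsilon$ for all $Y\in\cS$.
\end{fact}

\subsection{Approximations in pseudofinite groups}

Let $\cL$ be the language of $G$. \emph{Definable} means definable in $\cL$ with parameters, and a \emph{definable family} is one of the form $\{\phi(G;\bbar):\bbar\in G^{\ybar}\}$. \emph{Bounded} means smaller than the degree of saturation of $G$, which exceeds $2^{|\cL|+\aleph_0}$.

We use the standard construction of $\mu$. Each finite structure receives a new sort $([0,1],<,|x-y|)$ and, for every $\cL$-formula, a function recording the densities of its instances. The ultraproduct and its extension $G$ are formed in this larger language, and $\mu$ is obtained by taking standard parts. Thus $\mu$ is a finitely additive probability measure on definable sets, invariant under left and right translation.

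\begin{corollary}\label{cor:VC}
Let $\cS$ be a definable family of VC-dimension at most $d$, let $\epsilon\in(0,1]$ be rational, and let $N=N(d,\epsilon)$. For every definable $D\seq G$ with $\mu(D)>0$, there is $\abar\in D^N$ such that
\[
\bigl|\mu(Y\cap D)-\Av(\abar;Y)\,\mu(D)\bigr|\leq\epsilon\,\mu(D)\quad\text{for all }Y\in\cS.
\]
\end{corollary}
\begin{proof}
In a finite structure this is Fact \ref{fact:VC}, applied to the traces of $\cS$ on $D$. Once the formulas defining $\cS$ and $D$ are fixed, the hypothesis on VC-dimension and the conclusion are first-order conditions on their parameters. (Multiplication by a fixed rational in $[0,1]$ is definable in the new sort.) Now apply {\L}o\'s's Theorem and take standard parts.
\end{proof}

When $D=G$, we call $\abar$ an \emph{$\epsilon$-approximation} for $\cS$. Other choices of $D$ are needed only in Lemma \ref{lem:null}.

\subsection{Generic sets and types}

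\begin{proposition}\label{prop:generic}
Let $A\in\cB$.
\begin{enumerate}[$(a)$]
\item The families $\{gA:g\in G\}$ and $\{Ag:g\in G\}$ have finite VC-dimension.
\item $A$ is left generic if and only if it is right generic, if and only if $\mu(A)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. If $A=Xc$ with $X\in\cD$, then the left translates of $A$ belong to $\{Yc:Y\in\cD\}$, which has the same VC-dimension as $\cD$. Translation commutes with Boolean operations, so the claim about left translates holds for all $A\in\cB$. The claim about right translates follows by duality, since $x\in g\inv A$ if and only if $g\in Ax\inv$.

Part $(b)$. A left or right generic set has positive measure by invariance. Conversely, suppose $\mu(A)>\epsilon>0$ with $\epsilon$ rational. Taking $\epsilon$-approximations for the two families in $(a)$, we get a finite set $P$ that meets every $g\inv A$ and every $Ag\inv$. This says that $G=AP\inv=P\inv A$.
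\end{proof}

From now on we call such sets \emph{generic}. We identify global $\delta^r$-types with ultrafilters on $\cB$, and global $\delta$-types with ultrafilters on the algebra generated by $\cD$. The group acts on both by $gp=\{gA:A\in p\}$. A type is \emph{generic} if all its members are. Since the null sets form an ideal, every generic set in either algebra belongs to a generic type. This proves Theorem \ref{thm:main}$(a)$.

Let $S$ be the Stone space of $\cB$. The generic types form a nonempty, closed, $G$-invariant subset $S^{\mathrm{gen}}$ of $S$. As in \cite{New}, we have
\begin{equation}\label{eq:dense}
\overline{Gp}=S^{\mathrm{gen}}\quad\text{for every }p\in S^{\mathrm{gen}}.
\end{equation}
Indeed, if $A\in\cB$ is generic, then $p$ contains one of finitely many translates $g\inv A$ covering $G$, and so $A\in gp$.

\section{Stabilizers and the local $G^{00}$}\label{sec:G00}

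\subsection{Stabilizers of sets}

\begin{definition}
Let $\Gamma=\bigcap_{A\in\cB}\Stab_\mu(A)$.
\end{definition}

This is the kernel of the action of $G$ on $\cB$ modulo null sets, so it is a normal subgroup. We write $K=G/\Gamma$ and $[g]=g\Gamma$. We will show that $\Gamma=G^{00}_{\delta^r}$.

\begin{lemma}\label{lem:def}
For $A,B\in\cB$, the set $\{g\in G:\mu(gB\cap A)=0\}$ is a countable intersection of members of $\cB$.
\end{lemma}
\begin{proof}
For $n\geq 1$, let $\abar_n$ be a $\frac1n$-approximation for $\{B\cap g\inv A:g\in G\}$. Then $\mu(gB\cap A)=0$ if and only if $\Av(\abar_n;B\cap g\inv A)\leq\frac1n$ for all $n$. The $n$th condition depends only on which of the sets $Aa\inv$ contain $g$, where $a$ ranges over the entries of $\abar_n$. So it defines a member of $\cB$.
\end{proof}

\begin{proposition}\label{prop:Gamma}
There is a countable $\cD_0\seq\cD$ such that $\Gamma=\bigcap_{X\in\cD_0}\Stab_\mu(X)$. Moreover, $\Gamma$ is a countable intersection of members of $\cB$, and $|K|\leq 2^{\aleph_0}$.
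\end{proposition}
\begin{proof}
Let $M$ be $\cD$ modulo null sets, with the metric $\mu(X\smd Y)$. Then $G$ acts on $M$ by isometries. The kernel of this action is $\Gamma$: an element that fixes each $X\in\cD$ modulo null sets also fixes each $Xc$, by right invariance of $\mu$, and hence each member of $\cB$.

If $\abar$ is an $\epsilon$-approximation for $\{X\smd Y:X,Y\in\cD\}$, then two members of $\cD$ with the same trace on the entries of $\abar$ are at distance at most $\epsilon$. So $M$ is totally bounded, and we may choose a countable $\cD_0\seq\cD$ that is dense in $M$. An isometry is determined by its values on $\cD_0$. This gives the first claim, as well as $|K|\leq |M|^{\aleph_0}\leq 2^{\aleph_0}$. Finally, $\mu(gX\smd X)=2\mu(gX\setminus X)$, so Lemma \ref{lem:def} applies to each $\Stab_\mu(X)$.
\end{proof}

\subsection{Stabilizers of types}

A type $p\in S$ \emph{concentrates} on a $\delta^r$-type-definable set $C$ if every member of $\cB$ containing $C$ lies in $p$. Equivalently, every member of $p$ meets $C$.

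\begin{lemma}\label{lem:pi}
Each $p\in S$ concentrates on exactly one coset $\pi(p)\in K$. The resulting map satisfies $\pi(gp)=[g]\pi(p)$ for all $g\in G$.
\end{lemma}
\begin{proof}
By saturation, distinct cosets lie in disjoint members of $\cB$, which gives uniqueness. If $p$ concentrated on no coset, then each coset would lie in a member of $\cB\setminus p$. By saturation, finitely many of these sets would cover $G$, which is impossible. The last claim follows from uniqueness.
\end{proof}

Note that a definable set containing a subgroup of bounded index is left generic, by saturation, and so has positive measure. The next result completes the proof of Theorem \ref{thm:main}$(b)$.

\begin{theorem}\label{thm:G00}$~$
\begin{enumerate}[$(a)$]
\item $\Gamma=G^{00}_{\delta^r}$.
\item $\Gamma$ is the intersection of the stabilizers of the generic $\delta$-types, and is the stabilizer of each generic $\delta^r$-type.
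\end{enumerate}
\end{theorem}
\begin{proof}
Part $(a)$. Proposition \ref{prop:Gamma} gives $G^{00}_{\delta^r}\seq\Gamma$. Conversely, let $H$ be a $\delta^r$-type-definable subgroup of bounded index, and let $g\notin H$. Since $gH\cap H=\emptyset$, saturation gives $B\in\cB$ with $H\seq B$ and $gB\cap B=\emptyset$. Then $\mu(gB\smd B)=2\mu(B)>0$, so $g\notin\Gamma$.

Part $(b)$. Let $g\in\Gamma$ and let $p$ be a generic type of either kind. If $A\in p$, then $A\setminus gA$ is null, so $gA\in p$. Thus $gp=p$.

Now let $g\notin\Gamma$. By Lemma \ref{lem:pi}, $g$ fixes no $\delta^r$-type. By Proposition \ref{prop:Gamma}, $X\setminus gX$ is generic for some $X\in\cD$, and a generic $\delta$-type containing this set is not fixed by $g$.
\end{proof}

\section{The logic topology and the local $G^0$}\label{sec:G0}

\begin{fact}\label{fact:top}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{\cite[Lemma 2.7]{Pil}} The quotient of $G$ by a type-definable normal subgroup of bounded index is a compact Hausdorff group in the \emph{logic topology}, whose closed sets are those with type-definable preimage in $G$.
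\item \textnormal{\cite[Sections 7 and 15]{HR}} In a compact Hausdorff group, the identity component is the intersection of the open subgroups. Such a group has a unique left-invariant regular Borel probability measure, its Haar measure, and this measure is also right invariant.
\end{enumerate}
\end{fact}

We give $K$ the logic topology and write $\eta$ for its Haar measure.

\begin{lemma}\label{lem:cont}
The map $\pi\colon S\to K$ is continuous.
\end{lemma}
\begin{proof}
Let $V$ be an open neighborhood of $\pi(p)$. The coset $\pi(p)$ is disjoint from the preimage of $K\setminus V$ in $G$, which is type-definable. By saturation, some $B\in\cB$ containing $\pi(p)$ is also disjoint from this preimage. Then $B\in p$. If $B\in q$, then the coset $\pi(q)$ meets $B$, and so $\pi(q)\in V$.
\end{proof}

\begin{corollary}
Theorem \ref{thm:main}$(c)$ holds.
\end{corollary}
\begin{proof}
We claim that the finite-index subgroups in $\cB$ are exactly the preimages of the open subgroups of $K$. If $H\in\cB$ is a finite-index subgroup, then $\Gamma\seq H$ by Theorem \ref{thm:G00}, and $H/\Gamma$ is open because $G\setminus H$ is definable. Conversely, an open subgroup $L\leq K$ is clopen and of finite index. By Lemma \ref{lem:cont}, $\pi\inv(L)=\{p:B\in p\}$ for some $B\in\cB$. Since $\pi$ sends the type of $a\in G$ to $[a]$, the preimage of $L$ in $G$ is $B$.

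By Fact \ref{fact:top}$(b)$, it follows that $G^0_{\delta^r}$ is the preimage of the identity component of $K$. In particular, it is normal and of bounded index. It is also the intersection of at most $|K|$ subgroups in $\cB$, one to exclude each coset of $\Gamma$ lying outside it.
\end{proof}

\section{Generic compact domination and uniqueness}\label{sec:GCD}

\begin{definition}
Let $A,B\in\cB$.
\begin{enumerate}
\item Let $F_A=\{\pi(p):p\in S^{\mathrm{gen}},\ A\in p\}$.
\item Let $U(B,A)=\{[g]\in K:\mu(gB\cap A)>0\}$.
\item We say that $A$ \textbf{splits} $B$ if both $B\cap A$ and $B\setminus A$ are generic.
\end{enumerate}
\end{definition}

The set $F_A$ is a continuous image of a compact set, and so is closed. Hence $E_A=F_A\cap F_{G\setminus A}$ is closed. By the definition of $\Gamma$, the number $\mu(gB\cap A)$ depends only on $[g]$.

\begin{lemma}\label{lem:return}
Let $A,B\in\cB$.
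\begin{enumerate}[$(a)$]
\item If $B$ is generic, then $F_B$ has nonempty interior.
\item $U(B,A)$ is open, and its closure contains $F_AF_B\inv$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. The set $\pi(S^{\mathrm{gen}})$ is nonempty and translation invariant, so it equals $K$. Thus $G=g_1B\cup\dots\cup g_nB$ implies $K=[g_1]F_B\cup\dots\cup[g_n]F_B$. A finite union of closed sets with empty interior has empty interior, and the claim follows.

Part $(b)$. Openness follows from Lemma \ref{lem:def}. Let $p,q\in S^{\mathrm{gen}}$ with $B\in p$ and $A\in q$. By \eqref{eq:dense}, there is a net $g_ip\to q$. Eventually the generic type $g_ip$ contains $A$ as well as $g_iB$, and then $[g_i]\in U(B,A)$. By continuity,
\[
[g_i]=\pi(g_ip)\pi(p)\inv\longrightarrow\pi(q)\pi(p)\inv.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $A\in\cB$, and let $B_1,\dots,B_m\in\cB$ be generic. Then there is $g\in G$ such that $g\inv A$ splits $B_j$ for at least $\eta(E_A)\,m$ indices $j$.
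\end{lemma}
\begin{proof}
Let $W_j$ be the interior of $F_{B_j}$, and consider the open set $V_j=E_AW_j\inv$. Since $W_j\neq\emptyset$, this set contains a right translate of $E_A$, so $\eta(V_j)\geq\eta(E_A)$. Integrating $\sum_j 1_{V_j}$, we find a point that lies in $V_j$ for at least $\eta(E_A)\,m$ indices $j$. Let $J$ be the set of these indices. Then $V=\bigcap_{j\in J}V_j$ is a nonempty open subset of $K$.

For $j\in J$, the set $V$ is contained in both $F_AF_{B_j}\inv$ and $F_{G\setminus A}F_{B_j}\inv$. By Lemma \ref{lem:return}$(b)$, each of the sets
\[
V\cap U(B_j,A)\quad\text{and}\quad V\cap U(B_j,G\setminus A)\qquad(j\in J)
\]
is therefore open and dense in $V$. There are finitely many of them, so they have a common point $[g]$. For every $j\in J$, the set $A$ splits $gB_j$, that is, $g\inv A$ splits $B_j$.
\end{proof}

We can now prove Theorem \ref{thm:main}$(d)$.

\begin{theorem}\label{thm:GCD}
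$\eta(E_A)=0$ for every $A\in\cB$.
\end{theorem}
\begin{proof}
Put $\epsilon=\eta(E_A)$. Any $g_1,\dots,g_n\in G$ partition $G$ into the cells
\[
B_I=\bigcap_{i\in I}g_i\inv A\ \setminus\ \bigcup_{i\notin I}g_i\inv A\qquad(I\seq\{1,\dots,n\}).
\]
For $n=0$ there is one cell, and it is generic. Given $g_1,\dots,g_n$, choose $g_{n+1}$ by applying Lemma \ref{lem:split} to the generic cells. Each of these contains a generic cell of the new partition, and at least an $\epsilon$-fraction of them contain two. So after $n$ steps there are at least $(1+\epsilon)^n$ generic cells.

On the other hand, if $x\in B_I$ then $I=\{i:g_i\in Ax\inv\}$. So the number of nonempty cells is at most the number of traces of right translates of $A$ on $\{g_1,\dots,g_n\}$. By Proposition \ref{prop:generic}$(a)$ and the Sauer--Shelah Lemma, there is $d$ such that
\[
(1+\epsilon)^n\leq(n+1)^d\quad\text{for all }n.
\]
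Hence $\epsilon=0$.
\end{proof}

It remains to prove Theorem \ref{thm:main}$(e)$. By a \emph{measure} on $\cB$ we mean a finitely additive probability measure $\nu$. We identify $\nu$ with its unique extension to a regular Borel measure on $S$. It \emph{lifts} $\eta$ if $\nu(\pi\inv(W))=\eta(W)$ for all Borel sets $W\seq K$.

\begin{lemma}\label{lem:null}
Let $\nu$ be a left $\Gamma$-invariant measure on $\cB$. If $A\in\cB$ and $\mu(A)=0$, then $\nu(A)=0$.
\end{lemma}
\begin{proof}
The right translates of $A$ are all $\mu$-null, and form a family of some finite VC-dimension $d$. Fix a rational $\epsilon\in(0,1]$ and put $N=N(d,\epsilon)$. Any $D\in\cB$ containing $\Gamma$ has $\mu(D)>0$, so Corollary \ref{cor:VC} gives $\abar\in D^N$ such that
\begin{equation}\label{eq:thin}
\Av(\abar;Ax\inv)\leq\epsilon\quad\text{for all }x\in G.
\end{equation}
This is a first-order condition on $\abar$, and it does not depend on $D$. By saturation, it holds for some $\abar\in\Gamma^N$. Now \eqref{eq:thin} says that each $x\in G$ lies in $a_i\inv A$ for at most $\epsilon N$ indices $i$. Therefore
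\[
N\nu(A)=\sum_{i=1}^N\nu(a_i\inv A)\leq\epsilon N.
\]
Letting $\epsilon$ tend to $0$ gives $\nu(A)=0$.
\end{proof}

\begin{corollary}
For a measure $\nu$ on $\cB$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\nu=\mu$;
\item $\nu$ is left invariant;
\item $\nu$ is left $\Gamma$-invariant and lifts $\eta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly $(i)$ implies $(ii)$. If $(ii)$ holds, then the image of $\nu$ under the continuous equivariant map $\pi$ is a left-invariant regular probability measure on $K$. It therefore equals $\eta$, and $(iii)$ holds.

Assume $(iii)$. Every compact subset of the open set $S\setminus S^{\mathrm{gen}}$ is covered by finitely many clopen sets given by $\mu$-null members of $\cB$. So $\nu(S^{\mathrm{gen}})=1$, by Lemma \ref{lem:null} and regularity. For $A\in\cB$, it follows that
\[
\nu(A)\leq\nu(\pi\inv(F_A))=\eta(F_A),
\]
and likewise $\nu(G\setminus A)\leq\eta(F_{G\setminus A})$. By Theorem \ref{thm:GCD}, these two upper bounds sum to at most $1$. Hence $\nu(A)=\eta(F_A)$. Since $\mu$ also satisfies $(iii)$, we conclude that $\nu=\mu$.
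\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Let $G$ instead be an \emph{fsg} group in a saturated model of an NIP theory, let $\cB$ consist of all its definable subsets, and let $\Gamma=G^{00}$. Then $G$ has a definable invariant measure $\mu$, the sets of positive measure are exactly the generic sets, and $\Gamma$ fixes every definable set modulo null sets (see \cite{HPP}, \cite{HP}, \cite[Chapter 8]{Sibook}). The proofs of Lemmas \ref{lem:return} and \ref{lem:split} and of Theorem \ref{thm:GCD} use nothing else about $\mu$, with definability of $\mu$ in the role of Lemma \ref{lem:def}. So they also give the \emph{fsg} case of Simon's theorem \cite{SimGCD}.
\end{remark}

\end{document}
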